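\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathptmx}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Fun}{{\mathbb{F}_1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator*{\colim}{colim}

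\title[The universal tropicalization: a short proof]{A short proof that the
universal tropicalization is the Berkovich analytification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~and N.~Giansiracusa identified the Berkovich analytification of an integral
scheme with its tropicalization in an embedding where every regular function is
a monomial. For an affine scheme, they showed that this tropicalization is the
moduli space of semivaluations. We give a short proof of both results. It rests
on one lemma: bend relations are inequalities, and these inequalities remain
valid when monomials are repeated. No tropical basis and no auxiliary category
is needed. The same lemma gives the scheme-theoretic form of Payne's limit
theorem. We also correct some statements about gluing and about maps to
tropicalizations in non-affine ambient spaces.
\end{abstract}
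\maketitle

\section{Introduction}

A scheme over a non-archimedean field has many tropicalizations, one for each
choice of monomials, and a single Berkovich analytification \cite{Berkovich}.
For an affine variety, Payne \cite{Payne} recovered the analytification as an
inverse limit of tropicalizations. J.~and N.~Giansiracusa \cite{GG2} then showed
that no limit is needed. If every regular function is declared to be a monomial,
the resulting tropicalization is already the analytification, and as a semiring
scheme in the sense of \cite{GG1} it parametrizes semivaluations.

Their proof first finds generators for the ideal of this embedding. It then
shows, by chains of substitutions in a congruence, that the bend relations of the
generators imply all the others \cite[Propositions 2.1.4 and 3.4.3]{GG2}. Here we
show that both steps can be omitted. At a point, a bend relation says that one
term of a linear relation is bounded by the sum of the others. We check that this
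remains true when the monomials are allowed to repeat (Lemma~\ref{lem:points}).
Subadditivity and compatibility with the base are then special cases of these
bounds, and every such bound is a case of the ultrametric inequality.

\subsection{The analytification as a tropicalization}

For $X=\spec A$, let $\widehat X$ be the spectrum of the monoid algebra of
$(A,\cdot)$. Evaluating formal sums gives the \emph{universal embedding}
$X\hookrightarrow\widehat X$. For general $X$, the universal embedding is glued
from those of the affine open subschemes. We call any embedding of this local
form \emph{locally universal}; see \S\ref{sec:gluing}. The following is the main
theorem of \cite{GG2}, whose lettering we keep throughout.

\begin{thmA}\label{thm:A}
Let $X$ be an integral scheme over a non-archimedean valued field, and let
$\varphi$ be its universal embedding, or any other locally universal embedding.
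The canonical map from $X^{\an}$ to the set-theoretic tropicalization
$\Trop_\varphi(X)(\T)$ is a bijection. Under it, the closed subsets of $X^{\an}$
are exactly the sets of $\T$-points of closed subschemes of $\Trop_\varphi(X)$.
That is, it is a homeomorphism for the strong Zariski topology.
\end{thmA}

We write $\Trop_{\univ}(X)$ for the tropicalization of $X$ in $\widehat X$. In
the remaining theorems, the base is any ring $R$ with a semivaluation
$\nu\colon R\to S$ into an idempotent semiring.

\begin{thmA}\label{thm:B}
Let $X$ be an integral $R$-scheme, $Z$ a locally integral $\Fun$-scheme, and
$\psi\colon X\hookrightarrow Z_R$ a closed immersion. There is a canonical
locally universal embedding $\widehat\psi$ of $X$, equal to
$X\hookrightarrow\widehat X$ if $Z$ is affine, and a canonical morphism
$\Trop_{\widehat\psi}(X)\to\Trop_\psi(X)$. When $S=\T$, this morphism induces the
canonical map $X^{\an}\to\Trop_\psi(X)(\T)$.
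\end{thmA}

\begin{thmA}\label{thm:C}
Let $X$ be an affine $R$-scheme of finite type. Then $\Trop_{\univ}(X)$ is the
limit, in $S$-schemes, of the tropicalizations of $X$ in all of its closed
embeddings into finite-dimensional affine spaces.
\end{thmA}

\begin{remark}
We depart from \cite{GG2} at three places, all involving non-affine schemes.
The gluing that defines $\widehat X$ must be restricted to principal open subsets
(Remark~\ref{rem:gluing}). Theorem~B of \cite{GG2} asserts that
$\Trop_{\univ}(X)$ itself maps to every $\Trop_\psi(X)$ compatibly with
$\T$-points; our Theorem~\ref{thm:B} is weaker because that assertion is false
(Example~\ref{ex:counter}). Finally, the non-affine version of
Theorem~\ref{thm:D} below needs a sheafification (\S\ref{sec:sheaf}).
\end{remark}

\subsection{The functor of semivaluations}

The algebraic content of Theorem~\ref{thm:A} is the case $S=T=\T$ of the next
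statement.

\begin{thmA}\label{thm:D}
Let $A$ be an $R$-algebra. For every $S$-algebra $T$, the $T$-points of
$\Trop_{\univ}(\spec A)$ are naturally identified with the semivaluations
$A\to T$ compatible with $\nu$. In particular, the coordinate semiring of
$\Trop_{\univ}(\spec A)$ receives the universal such semivaluation.
\end{thmA}

Its entire proof is Lemma~\ref{lem:points} and the paragraph in
\S\ref{sec:moduli}.

\begin{remark}
The representability of this functor is due to Macpherson \cite{Macpherson}. The
work closest to ours is that of Lorscheid and of Jun, Mincheva and Tolliver.
Reading bend relations as bounds on a single monomial is Lorscheid's idea, and
the inequalities of Lemma~\ref{lem:points} are essentially the relations defining
his bend of an ordered blueprint. He proves that the bend represents a functor of
valuations, and he separately compares it with the tropicalization of \cite{GG1};
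see \cite[Theorems B, C and E]{Lorscheid1} and \cite[\S5]{Lorscheid2}. Jun,
Mincheva and Tolliver \cite[Theorem D]{JMT} identify the points of a
tropicalization in a $\T$-algebra with monomial valuations, over a field with
value group $\mathbb R$. Lemma~\ref{lem:points} is a form of their statement over
an arbitrary base. A recent exposition of the subject is \cite[\S2]{GKMV}.

What we add is a shorter route. The passage from distinct to repeated monomials
takes a single inequality, valid for all $R$ and $S$, and it replaces the
tropical basis, the blueprints and the monomial valuations alike. None of the
results just cited is used below.
\end{remark}

\subsection*{Conventions}
Monoids, rings and semirings are commutative and unital. An idempotent semiring
is ordered by $s\le t\iff s+t=t$. Sums are then least upper bounds, and
multiplication preserves the order. We use the multiplicative model
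$\T=(\mathbb R_{\ge0},\max,\cdot)$ of the tropical numbers. Schemes over $\Fun$
and over semirings are those of \cite[\S3]{GG1}: they are glued from spectra of
prime ideals, and closed subschemes of a semiring scheme are given by
quasi-coherent sheaves of congruences.

\section{Locally universal embeddings}

This section sets up the embeddings that appear in the theorems. Fix a ring $R$.

\subsection{The affine case}

An \emph{$\Fun$-algebra} is a multiplicative monoid $B$ with an absorbing element
$0$; homomorphisms preserve $0$ and $1$. It is \emph{integral} if
$B\smallsetminus\{0\}$ is a cancellative submonoid. Let $R[B]$ be the $R$-algebra
with basis $x_b$ for $b\ne0$, where $x_bx_c=x_{bc}$ and $x_0=0$. Gluing these
algebras gives the base change $Y_R$ of an $\Fun$-scheme $Y$. We use the same
notation over a semiring.

Write $M(A)$ for the multiplicative monoid of a ring or semiring $A$. It is
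integral when $A$ is an integral domain. If $A$ is an $R$-algebra, then
$R$-algebra maps $R[B]\to A$ correspond to homomorphisms $p\colon B\to M(A)$. The
identity of $M(A)$ corresponds to the surjection $x_a\mapsto a$, which defines
the \emph{universal embedding}
\[
X=\spec A\ \hookrightarrow\ \widehat X=\spec R[M(A)].
\]

\subsection{The non-affine case}\label{sec:gluing}

Let $X$ be an integral $R$-scheme. An \emph{embedding} of $X$ is a closed
immersion $\varphi\colon X\hookrightarrow Y_R$, where $Y$ is an $\Fun$-scheme
covered by spectra of integral $\Fun$-algebras. An affine open $V=\spec B$ of $Y$
determines an affine open $\varphi^{-1}(V_R)=\spec A$ of $X$ and a homomorphism
$p\colon B\to M(A)$. We call these data a \emph{chart}.

\begin{definition}
An embedding is \emph{locally universal} if $Y$ is covered by charts in which $p$
is an isomorphism.
\end{definition}

\begin{proposition}\label{prop:gluing}
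Every affine open cover $\cU=\{U_i\}$ of $X$ determines a locally universal
embedding $X\hookrightarrow\widehat X_\cU$ with charts
$U_i\hookrightarrow\widehat U_i$.
\end{proposition}

\begin{proof}
For $W\subset X$ affine open, put $Y_W=\spec M(\cO(W))$. The functor $M$ commutes
with localization. So if $W$ is principal in $U_i$, then $Y_W$ is a principal
open of $Y_{U_i}$ with preimage $W$ in $U_i$, and $Y_W\cap Y_{W'}=Y_{W\cap W'}$
for two such opens.

Glue $Y_{U_i}$ to $Y_{U_j}$ by the identity on $Y_W$, for all $W$ principal in
both $U_i$ and $U_j$. If $W$ is principal in $U_i,U_j$ and $W'$ is principal in
$U_i,U_l$, then $W\cap W'$ is principal in $W$ and in $W'$, hence in all of
$U_i,U_j,U_l$. Thus triple overlaps are covered by opens on which every
transition map is the identity, and the cocycle condition holds. Call the result
$Y$, and put $\widehat X_\cU=Y_R$.

The opens principal in both $U_i$ and $U_j$ cover $U_i\cap U_j$
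\cite[Tag 01IW]{Stacks}. Hence the maps $U_i\to\widehat U_i$ glue, and the
preimage of $\widehat U_i$ is $U_i$. The glued map is therefore a closed
immersion.
\end{proof}

For affine $X$, the cover $\{X\}$ returns $\widehat X$. For non-affine $X$, we
define $\widehat X$ using the cover by all affine opens. The dependence on a
cover resembles the dependence on a blue model in \cite[Remark 8.3]{Lorscheid1}.

\begin{remark}\label{rem:gluing}
In \cite[\S2.4]{GG2} the $\widehat U$ are glued along \emph{all} inclusions
$W\subset U$ of affine opens, on the premise that these induce open immersions
$Y_W\to Y_U$. This premise holds only for principal inclusions. Indeed, the ideal
of non-units has no proper open neighbourhood in $Y_W$, so if $Y_W$ is open in
$Y_U$ then it is principal, and $\cO(W)=\cO(U)[a^{-1}]$ for some $a$. For a
non-principal inclusion, remove from a complex elliptic curve first the origin
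and then a point of infinite order.

Whenever the premise holds, our $\widehat X$ is that of \cite{GG2}. More
generally, suppose that $\varphi\colon X\hookrightarrow Y_R$ has the properties
used there: $Y$ is covered by opens $Y_U$, and $\varphi|_U$ is the universal
embedding of $U$. Then each nonempty such $U$ is open and closed in the
irreducible space $\varphi^{-1}(\widehat U)$, hence equal to it. So $\varphi$ is
locally universal and Theorem~\ref{thm:A} applies.
\end{remark}

\section{Tropicalizing a locally universal embedding}

We now describe the points of an arbitrary tropicalization and deduce
Theorems~\ref{thm:D} and~\ref{thm:A}.

\subsection{A review of semivaluations and bend relations}

A \emph{semivaluation} is a map $w$ from a ring to an idempotent semiring with
\[
w(0)=0,\qquad w(\pm1)=1,\qquad w(ab)=w(a)w(b),\qquad w(a+b)\le w(a)+w(b).
\]
Fix a semivaluation $\nu\colon R\to S$. Let $A$ be an $R$-algebra and $T$ an
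$S$-algebra. A semivaluation $w\colon A\to T$ is \emph{compatible} with $\nu$ if
$w(\lambda1_A)=\nu(\lambda)1_T$ for all $\lambda\in R$. These form a set
$\val_\nu(A,T)$.

Given $p\colon B\to M(A)$, let $I_p$ be the kernel of $R[B]\to A$. For
$f\in R[B]$, let $\nu(f)\in S[B]$ be obtained by applying $\nu$ to the
coefficients. Let $\trop(I_p)$ be the $S$-linear span of $\nu(I_p)$. (For
integral $B$ it is an ideal, since $x_b\nu(f)=\nu(x_bf)$.) Write $F_{\widehat b}$
for $F\in S[B]$ with its $x_b$-term, if any, removed. The tropicalization of
\cite{GG1} is the spectrum of the quotient by the \emph{bend relations},
\[
S_p=S[B]\big/\big\langle F\sim F_{\widehat b}\ :\ F\in\trop(I_p),\
b\in B\smallsetminus\{0\}\big\rangle .
\]
For an embedding $\varphi\colon X\hookrightarrow Y_R$, the closed subscheme
$\Trop_\varphi(X)\subset Y_S$ is $\spec S_p$ on each chart. When $S=\T$, its
$\T$-points form the set-theoretic tropicalization. When $p$ is the identity of
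$M(A)$ we write $S_A$ for $S_p$, so that $\Trop_{\univ}(\spec A)=\spec S_A$.

\subsection{Points as solutions of inequalities}

\begin{lemma}\label{lem:points}
The $S$-algebra maps $S_p\to T$ correspond, by restriction to monomials, to the
homomorphisms $u\colon B\to M(T)$ such that
\begin{equation}\label{eq:star}
\lambda\,p(b)=\sum_{i=1}^n\lambda_i\,p(b_i)
\quad\Longrightarrow\quad
\nu(\lambda)\,u(b)\le\sum_{i=1}^n\nu(\lambda_i)\,u(b_i)
\tag{$*$}
\end{equation}
for all $n\ge0$, all $\lambda,\lambda_i\in R$, and all $b,b_i\in B$, not
necessarily distinct.
\end{lemma}

\begin{proof}
A homomorphism $u$ is the same as an $S$-algebra map $S[B]\to T$. Since
$F\mapsto F_{\widehat b}$ is $S$-linear, this map descends to $S_p$ if and only
if it respects $\nu(f)\sim\nu(f)_{\widehat b}$ for all $f\in I_p$ and $b\neq0$.
Write $f=\lambda x_b-\sum\lambda_ix_{b_i}$ with $b,b_1,\dots,b_n$ distinct and
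nonzero. The condition $f\in I_p$ is the equation in \eqref{eq:star}, and the
bend relation is the inequality. So $u$ descends if and only if \eqref{eq:star}
holds for distinct nonzero monomials.

This case implies the general one. The case $b=0$ is trivial, and terms with
$b_i=0$ can be dropped. Collecting terms with equal $b_i$ does not increase the
right side of the inequality, because $\nu$ is subadditive. We may therefore
assume that the $b_i$ are distinct and nonzero and, allowing $\lambda_1=0$, that
$b_1=b$. The equation $(\lambda-\lambda_1)p(b)=\sum_{i\ge2}\lambda_ip(b_i)$ now
has distinct monomials, so
\[
\nu(\lambda)u(b)\ \le\ \nu(\lambda_1)u(b)+\nu(\lambda-\lambda_1)u(b)
\ \le\ \sum_{i=1}^n\nu(\lambda_i)u(b_i).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:functorial}
Two basic facts from \cite[\S6]{GG1} can be read off from the lemma. First, if
$p=p'\circ h$, then $u'\mapsto u'\circ h$ preserves \eqref{eq:star}; this is the
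functoriality of tropicalization. Second, if $u(c)$ is invertible, then clearing
denominators shows that $u$ satisfies \eqref{eq:star} for $p$ if and only if its
extension does so for $B[c^{-1}]\to M(A[p(c)^{-1}])$. This is why the charts of
$\Trop_\varphi(X)$ glue.
\end{remark}

\subsection{The moduli space of semivaluations}\label{sec:moduli}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Lemma~\ref{lem:points} with $p$ the identity of $M(A)$. A compatible
semivaluation $w$ satisfies \eqref{eq:star}: apply $w$ to the equation and use
subadditivity. Conversely, let a homomorphism $w\colon M(A)\to M(T)$ satisfy
\eqref{eq:star}. The equation $1\cdot(a+b)=1\cdot a+1\cdot b$ gives
$w(a+b)\le w(a)+w(b)$. The equation $1\cdot(\lambda1_A)=\lambda\cdot1_A$, read in
both directions, gives $w(\lambda1_A)=\nu(\lambda)1_T$, and in particular
$w(-1)=1$. Thus $w\in\val_\nu(A,T)$. The identity of $S_A$ corresponds to the
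universal semivaluation $a\mapsto x_a$.
\end{proof}

\subsection{The analytification and its topology}\label{sec:berkovich}

Let $S=\T$; the base $R$ may still be any ring. A point of $X^{\an}$ is a point
of $X$ together with a non-archimedean absolute value on its residue field that
induces $\nu$ on $R$. For $U=\spec A$ open in $X$, we have
$U^{\an}=\val_\nu(A,\T)$ with the topology of pointwise convergence, and these
sets form an open cover of $X^{\an}$.

For any embedding $\varphi$, the \emph{canonical map}
$\pi_\varphi\colon X^{\an}\to\Trop_\varphi(X)(\T)$ is given on a chart by
$w\mapsto w\circ p$. The point $w\circ p$ lies over the principal open $D(b)$ if
and only if $w(p(b))\ne0$, that is, if and only if $w\in D(p(b))^{\an}$. Overlaps
of charts are unions of principal opens. Hence the local maps agree, and for
every chart $V$,
\begin{equation}\label{eq:preimage}
\pi_\varphi^{-1}\big(V_\T(\T)\big)=\big(\varphi^{-1}(V_R)\big)^{\an}.
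\end{equation}

The link between closed subschemes and the Euclidean topology is traced in
\cite[\S3.7]{GG2} to Mikhalkin. To obtain every closed set from a single closed
subscheme we use the twisted product of pairs, as in Jo\'o and Mincheva
\cite{JM}. For $f,g,f',g'\in\T$,
\begin{equation}\label{eq:twisted}
f\ne g\ \text{ and }\ f'\ne g'\quad\iff\quad ff'+gg'\ne fg'+gf'.
\end{equation}
Indeed, the two sums agree if $f=g$ or $f'=g'$. Otherwise we may assume by
symmetry that $f>g$ and $f'>g'$, and then $ff'$ exceeds both $fg'$ and $gf'$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Cover $Y$ by charts in which $p$ is an isomorphism. By \eqref{eq:preimage}, the
restriction of $\pi_\varphi$ over such a chart is the map
$U^{\an}\to(\spec S_A)(\T)$, which is bijective by Theorem~\ref{thm:D}. So
$\pi_\varphi$ is a bijection, and we use it to identify the two sets.

An element $\sum c_ix_{a_i}$ of $S_A$ defines the continuous function
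$w\mapsto\max_ic_iw(a_i)$ on $U^{\an}$. The $\T$-points of a closed subscheme are
cut out on each $U^{\an}$ by equalities between such functions, so they form a
closed set.

Conversely, let $C\subset X^{\an}$ be closed. Call two local sections of the
structure sheaf of $\Trop_\varphi(X)$ congruent if they agree at every point of
$C$ in their domain. This sheaf of congruences is quasi-coherent: on an affine
open, if $f/h^n$ and $g/h^n$ are congruent over $D(h)$, then $hf$ and $hg$ are
congruent. It defines a closed subscheme $Z$ with $C\subset Z(\T)$.

Let $w\in U^{\an}\smallsetminus C$. Then $w$ has a neighbourhood in $U^{\an}$
that misses $C$ and is defined by finitely many conditions $x_a>r$ or $x_a<r$,
with $r\in\T$. These can be written as $x_a+r\ne r$ and $x_a+r\ne x_a$. By
\eqref{eq:twisted}, their conjunction is a single condition $f\ne g$ with
$f,g\in S_A$. Thus $f$ and $g$ agree on $C\cap U^{\an}$ and differ at $w$, so
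$w\notin Z(\T)$. Hence $C=Z(\T)$.
\end{proof}

\section{Maps and limits of tropicalizations}

The main theorem is now proved. We turn to the comparison with other embeddings,
over a general base $\nu\colon R\to S$.

\subsection{The map to a given tropicalization}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Each chart $p\colon B\to M(A)$ of $\psi$ gives a morphism
$\spec M(A)\to\spec B$. Its restriction over $D(b)$ is the morphism given by the
chart $D(b)$, because $M$ commutes with localization. These morphisms therefore
glue to a relative spectrum $Y\to Z$, and the universal embeddings of the schemes
$\spec A$ glue to a locally universal embedding
$\widehat\psi\colon X\hookrightarrow Y_R$. If $Z$ is affine, then
$Y_R=\widehat X$. On the $T$-points of a chart, $Y_S\to Z_S$ is
$w\mapsto w\circ p$. By Remark~\ref{rem:functorial} it restricts to a morphism
$\Trop_{\widehat\psi}(X)\to\Trop_\psi(X)$, and for $S=T=\T$ this formula is the
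definition of $\pi_\psi$.
\end{proof}

The embedding $\widehat\psi$ cannot in general be replaced by
$X\hookrightarrow\widehat X$.

\begin{example}\label{ex:counter}
Let $\nu\colon k\to S=\T$ be a valued field, $A=k[t]$ and $X=\spec A$. Consider
the closed embedding
\[
\psi\colon X\hookrightarrow\mathbb A^1\times\mathbb P^1,\qquad
t\mapsto\big(t,[t:1-t]\big).
\]
We claim that no morphism $\Trop_{\univ}(X)\to\Trop_\psi(X)$ induces $\pi_\psi$.

Make $N=(\mathbb N\cup\{-\infty\},\max,+)$ a $\T$-algebra by sending every
nonzero element of $\T$ to the integer $0$. The degree $A\to N$ is a compatible
semivaluation, so it extends to a homomorphism $\deg\colon S_A\to N$. The
elements whose degree is not the integer $0$ form a prime ideal $\mathfrak m$.
Every other element is a nonempty sum of terms $c\,x_\lambda=c\,\nu(\lambda)$
with $c\in\T^\times$ and $\lambda\in k^\times$, and is thus a unit. So
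$\mathfrak m$ has no proper open neighbourhood in $\spec S_A$, and every morphism
$\spec S_A\to\mathbb P^1_\T$ lands in one of the two standard charts. But
$\pi_\psi$ sends the points $t=0$ and $t=1$ to points over $[0:1]$ and $[1:0]$,
and neither chart contains both.

By functoriality, it also follows that $X\hookrightarrow\widehat X$ is not
initial among embeddings with non-affine target, contrary to
\cite[Proposition 2.4.1]{GG2}.
\end{example}

\subsection{Embeddings in affine space}

Let $X=\spec A$ with $A$ finitely generated over $R$. As in \cite[\S4.1]{GG2}, an
embedding in affine space is a homomorphism $p\colon B\to M(A)$ from a finitely
generated free $\Fun$-algebra whose image generates $A$, and morphisms are given
by homomorphisms over $M(A)$. Every finite subset of $A$ lies in the image of
some $p$, since it can be enlarged to a finite generating set. This observation
also underlies the limit theorems in \cite{Payne}, \cite{GG2} and \cite{KMS}.

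\begin{proof}[Proof of Theorem~\ref{thm:C}]
Morphisms of schemes glue, so it suffices to check the universal property on
affine schemes $\spec T$. We must show that a compatible family $(u_p)$ of
$T$-points of the schemes $\spec S_p$ has the form $(w\circ p)$ for a unique
$T$-point $w$ of $\spec S_A$.

Suppose that $p(b)=p'(b')$. Both $B$ and $B'$ map to the embedding
$p''\colon B''\to M(A)$ whose set of variables is the disjoint union of theirs.
Applying \eqref{eq:star} in both directions to $p''(b)=p''(b')$ gives
\[
u_p(b)=u_{p''}(b)=u_{p''}(b')=u_{p'}(b').
\]
So there is a unique function $w\colon A\to T$ with $u_p=w\circ p$ for all $p$.
Each instance of the homomorphism axioms or of \eqref{eq:star} for $w$ involves
finitely many elements of $A$, and is therefore inherited from a single $u_p$.
\end{proof}

\subsection{Semivaluations on a non-affine scheme}\label{sec:sheaf}

We finish with the global form of Theorem~\ref{thm:D}.

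\begin{corollary}
Let $X$ be an integral $R$-scheme and $\cU$ its cover by all affine opens. The
tropicalization of $X$ in $\widehat X_\cU$ represents the Zariski sheafification
of
\[
\spec T\ \longmapsto\ \colim_{U\in\cU}\ \val_\nu(\cO(U),T),
\]
where the colimit is taken along principal inclusions.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:D}, the terms of the colimit are the $T$-points of the open
subschemes $\Trop_{\univ}(U)$. These cover the tropicalization, so the map from
the colimit to its functor of points is locally surjective. By the construction
in Proposition~\ref{prop:gluing}, the overlap of $\Trop_{\univ}(U)$ and
$\Trop_{\univ}(U')$ is covered by the $\Trop_{\univ}(W)$ with $W$ principal in
both $U$ and $U'$. So the map is also locally injective.
\end{proof}

\begin{remark}
The sheafification is absent from \cite[Theorem 3.5.3]{GG2}, but it is needed,
whether the colimit runs over principal inclusions or over all of them. A
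representable functor would send $\spec(\T\times\T)$ to $X^{\an}\times X^{\an}$.
The colimit reaches only those pairs that lie over a common affine open. For the
line with a doubled origin, it misses the pair of origins.
\end{remark}

\begin{thebibliography}{GKMV26}

\bibitem[Ber90]{Berkovich}
V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean
fields}, Mathematical Surveys and Monographs 33, Amer. Math. Soc., 1990.

\bibitem[GG16]{GG1}
J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of tropical varieties},
Duke Math. J. \textbf{165} (2016); arXiv:1308.0042.

\bibitem[GG22]{GG2}
J.~Giansiracusa and N.~Giansiracusa, \emph{The universal tropicalization and the
Berkovich analytification}, Kybernetika \textbf{58} (2022); arXiv:1410.4348,
version dated 9 August 2022.

\bibitem[GKMV26]{GKMV}
J.~Giansiracusa, K.~K\"uhn, S.~Mereta and E.~Vital, \emph{Three lectures on
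tropical algebra}, arXiv:2602.08664.

\bibitem[JM18]{JM}
D.~Jo\'o and K.~Mincheva, \emph{Prime congruences of additively idempotent
semirings and a Nullstellensatz for tropical polynomials}, Selecta Math.
\textbf{24} (2018); arXiv:1408.3817.

\bibitem[JMT20]{JMT}
J.~Jun, K.~Mincheva and J.~Tolliver, \emph{Vector bundles on tropical schemes},
arXiv:2009.03030.

\bibitem[KMS26]{KMS}
A.~Kuhrs, A.~Mart\'inez M\'endez and P.~Souza, \emph{On bands and limit theorems
in tropical geometry}, arXiv:2605.07991.

\bibitem[Lor15]{Lorscheid1}
O.~Lorscheid, \emph{A unifying approach to tropicalization}, arXiv:1508.07949.

\bibitem[Lor19]{Lorscheid2}
O.~Lorscheid, \emph{Tropical geometry over the tropical hyperfield},
arXiv:1907.01037.

\bibitem[Mac20]{Macpherson}
A.~W.~Macpherson, \emph{Skeleta in non-Archimedean and tropical geometry}, Ann.
Fac. Sci. Toulouse Math. (6) \textbf{29} (2020), 431--506.

\bibitem[Pay09]{Payne}
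S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res.
Lett. \textbf{16} (2009); arXiv:0805.1916.

\bibitem[Stacks]{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
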